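\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newtheorem{clm}{Claim}
\newcommand{\NP}{\ensuremath{\mathbb{NP}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\co}[1]{\overline{#1}}
\title{Computing the Order Dimension of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The dimension of a graph is the order dimension of its vertex-edge incidence poset. By Schnyder's theorem, dimension at most $3$ is equivalent to planarity and can be tested in linear time. Trotter asked in 1991 whether testing dimension at most $t$ is \NP-complete for fixed $t\geq 4$. We prove that it is, for every such $t$, even for graphs that become planar and bipartite after the removal of a constant number of vertices. We also prove that it is \NP-complete to decide whether the vertices of a graph can be placed in the plane so that every edge spans an empty axis-parallel rectangle.
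\end{abstract}

\section{Introduction and Overview}\label{se:intro}

The dimension of a partial order was introduced by Dushnik and Miller~\cite{dm}, and its complexity was one of the twelve open problems in the book of Garey and Johnson~\cite{gj}. Its best-known link with graph drawing is Schnyder's characterization of planarity~\cite{schnyder}.

The \emph{dimension} of a finite poset is the smallest number of linear extensions whose intersection is the poset. The \emph{incidence poset} of a simple graph $G=(V,E)$ has ground set $V\cup E$, and each edge is greater than its two end-vertices. Its dimension is called the \emph{dimension of $G$} and is denoted by $\dim(G)$. Schnyder's theorem states that $\dim(G)\leq 3$ if and only if $G$ is planar. For a fixed integer $t$, the {\sc $t$-Dimension} problem asks whether a given graph $G$ satisfies $\dim(G)\leq t$.

Yannakakis~\cite{yannakakis} proved that testing whether a poset has dimension at most $t$ is \NP-complete for $t\geq 3$, and for $t\geq 4$ even at height two. Felsner, Musta\c{t}\u{a}, and Pergel~\cite{fmp} settled the case of height two and $t=3$. These reductions do not produce incidence posets. Trotter~\cite{trotter} asked whether {\sc $t$-Dimension} is \NP-complete for fixed $t\geq 4$, and the question is the first open problem listed in~\cite{fmp}. To the best of our knowledge, it has not been answered for any value of $t$.

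One obstacle is that dimension $4$ is very permissive. Every $4$-colorable graph has dimension at most $4$~\cite{aft}, so gadgets based on subdividing edges impose no constraint. Moreover, graphs of dimension $4$ can have arbitrarily large chromatic number~\cite{tw}.

In this paper we answer Trotter's question for all $t\geq 4$ (see Table~\ref{tab:results}). In Section~\ref{se:dimension} we show that {\sc $t$-Dimension} is \NP-complete even for graphs that are a constant number of vertices away from being planar and bipartite.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\ t\leq 2\ $ & $t=3$ & $t\geq 4$\\
\hline
{\bf All posets} & $\mathbb{P}$ & \NP-complete~\cite{yannakakis} & \NP-complete~\cite{yannakakis}\\
\hline
{\bf Height two} & $\mathbb{P}$ & \NP-complete~\cite{fmp} & \NP-complete~\cite{yannakakis}\\
\hline
{\bf Incidence posets} & $\mathbb{P}$ & $\mathbb{P}$~\cite{schnyder} & \NP-complete [Th.~\ref{th:main}]\\
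\hline
\end{tabular}
\medskip
\caption{Complexity of testing whether the dimension is at most $t$.}
\label{tab:results}
\end{table}

The reduction resembles the hardness proofs for NodeTrix planarity by Da Lozzo, Di Battista, Frati, and Patrignani~\cite{nodetrix}. There, a cluster drawn as a matrix displays a single order along several sides. A frame and a set of filling edges use up all unwanted room, and choosing a side for an edge then amounts to choosing a page of a book embedding. Our setting has no given geometry. A large clique fills all the room offered by the $t$ linear orders, except for a part that behaves like the plane around one point. Each quadrant of this plane holds a staircase of vertices, which displays one order along both axes, as the diagonal of a matrix does. Two opposite staircases serve as clusters, and every edge between them has to choose one of two sides.

We measure room by maximal intersecting families. Ho\c{s}ten and Morris~\cite{hm} used these objects, in an equivalent form, to determine the dimension of complete graphs, and Property~\ref{pr:rooms} and the lexicographic orders in Section~\ref{se:dimension} are adapted from their argument. Claim~\ref{cl:outerplanar} is the easy half of a characterization of outerplanar graphs by Felsner and Trotter~\cite{ft}. The relation between empty rectangles and dimension $4$ was studied by Felsner~\cite{felsner}. The main new step is to show that one fixed frame forces the planar behavior in \emph{every} solution, for every $t\geq 4$.

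In Section~\ref{se:rectangles} we prove the hardness of the resulting problem in the plane. It concerns the weak form of rectangle-of-influence drawings~\cite{llmw}, with crossings allowed. Section~\ref{se:conclusions} collects some open problems.

We end this section with the definitions. Let $[t]=\{1,\dots,t\}$, and let $\co{S}=[t]\setminus S$ for $S\subseteq[t]$.
\begin{enumerate}
\item Given linear orders $L_1,\dots,L_t$ on the vertices of a graph $G$, let $A(u,v)$ be the set of indices $i$ such that $u$ is above $v$ in $L_i$. Thus $A(v,u)=\co{A(u,v)}$ for $u\neq v$. The orders form a \emph{$t$-representation} of $G$ if:
\begin{itemize}
\item[](R1) $A(u,v)\neq\emptyset$ for any two distinct vertices $u$ and $v$; and
\item[](R2) $A(w,u)\cap A(w,v)\neq\emptyset$ for every edge $uv$ and every vertex $w\neq u,v$.
\end{itemize}
\item A \emph{split} is a pair $\{S,\co{S}\}$ of non-empty sets, called its \emph{sides}. Two splits \emph{cross} if each side of one meets each side of the other. In a $t$-representation, $\{A(u,v),A(v,u)\}$ is the \emph{split of $u$ and $v$}.
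\item A family of non-empty subsets of $[t]$ is \emph{intersecting} if its members pairwise meet. A \emph{room} is an inclusion-maximal intersecting family, and $\lambda$ is the number of rooms. Every intersecting family is contained in a room. An intersecting family is a room if and only if it contains one of $S$ and $\co S$ for every $S\subseteq[t]$. Indeed, if a set $S$ is disjoint from a member of an intersecting family, then $\co S$ meets all the members. The sets containing a fixed index form a room, so $\lambda\geq t$.
\item A \emph{rectangle drawing} of a graph maps its vertices to points with distinct $x$-coordinates and distinct $y$-coordinates, so that the closed axis-parallel rectangle spanned by the end-vertices of any edge contains no other vertex. The \emph{cone} over a graph $H$ is obtained by adding an \emph{apex} adjacent to all the vertices of $H$. The {\sc Cone Drawability} problem asks whether the cone over a given graph has a rectangle drawing.
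\end{enumerate}

The following fact is standard; we include its short proof.

\begin{lemma}\label{le:representation}
A graph $G$ has a $t$-representation if and only if $\dim(G)\leq t$.
\end{lemma}

\begin{proof}
Take $t$ linear extensions whose intersection is the incidence poset. A vertex $w$ is incomparable to every other vertex and to every edge not incident to it, so it is above each of them in some extension. Hence the restrictions to the vertices satisfy (R1) and (R2).

Conversely, in each order of a $t$-representation insert every edge between its higher end-vertex and the next vertex. This gives $t$ linear extensions. Let $\alpha$ and $\beta$ be incomparable elements. If $\alpha$ is a vertex, then it is above $\beta$ in some extension, by (R1) or (R2). If $\alpha$ is an edge, then one of its end-vertices is incomparable to $\beta$. This vertex, and hence $\alpha$, is above $\beta$ in some extension.\qed
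\end{proof}

\section{Testing Graph Dimension}\label{se:dimension}

This section is devoted to our main result.

\begin{theorem}\label{th:main}
For every fixed $t\geq 4$, {\sc $t$-Dimension} is \NP-complete. Moreover, there is a constant $c_t$ such that this holds even for graphs that become planar and bipartite after the removal of $c_t$ vertices.
\end{theorem}

\begin{proof}
Membership in \NP{} follows from Lemma~\ref{le:representation}, since (R1) and (R2) can be checked in polynomial time.

For the hardness we reduce from {\sc Cone Drawability}. By Theorem~\ref{th:cone}, which is proved independently in Section~\ref{se:rectangles}, this problem is \NP-complete for planar bipartite graphs that contain four vertex-disjoint copies of $K_{2,3}$. Let $H$ be such a graph.

We use a theorem of K\v{r}\'{\i}\v{z} and Ne\v{s}et\v{r}il~\cite{kn} (see also~\cite{cpst}): the cover graphs of two-dimensional posets have unbounded chromatic number. Placing each element at its positions in the two linear extensions gives a rectangle drawing of such a graph. We can thus fix a graph $Y$, depending only on $t$, that has a rectangle drawing and has chromatic number greater than $3\cdot 2^{t\lambda}$.

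We construct a graph $G$ with the following vertices:
\begin{itemize}
\item a set $K$ of $\lambda-4$ \emph{fillers};
\item the vertices of $Y$, called \emph{anchors}; and
\item for each anchor $z$, the vertices of a private copy $H_z$ of $H$.
\end{itemize}
Besides the edges of $Y$ and of the copies $H_z$, the graph $G$ has:
\begin{itemize}
\item \emph{filling edges}, joining each filler to every other vertex of $G$; and
\item \emph{cone edges}, joining each anchor $z$ to every vertex of $H_z$.
\end{itemize}
Since $t$ is fixed, $G$ can be built in linear time. Removing the $c_t=\lambda-4+|V(Y)|$ fillers and anchors leaves disjoint copies of $H$. We prove that the cone over $H$ has a rectangle drawing if and only if $G$ has a $t$-representation.

\medskip
($\Longrightarrow$) Suppose that the cone over $H$ has a rectangle drawing. Let $F=G-K$.

\begin{clm}\label{cl:glue}
The graph $F$ has a rectangle drawing.
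\end{clm}

\begin{proof}
Let $n=|V(Y)|$. Replacing coordinates by ranks, we get a rectangle drawing of $Y$ with coordinates in $\{1,\dots,n\}$. For each anchor $z$, take a rectangle drawing of the cone over $H_z$ with the apex at the origin. Scale the two axes so that every vertex of $H_z$ has $|x|<1/2$ and $|y|>n$, and translate the drawing so that the apex lands on $z$.

The vertices of $H_z$ now have $y$-coordinates outside $[1,n]$, so they lie in no rectangle spanned by an edge of $Y$. The cone over $H_z$ lies in the strip $|x-x(z)|<1/2$, which contains no other vertex. Finally, a small perturbation makes all the $y$-coordinates distinct and keeps the rectangles empty.\qed
\end{proof}

\begin{clm}\label{cl:square}
There are crossing splits $\{s,\co{s}\}$ and $\{s',\co{s'}\}$ and a family $\F_0$ containing none of their sides, such that $\F_0\cup\{a,b\}$ is a room for all $a\in\{s,\co{s}\}$ and $b\in\{s',\co{s'}\}$.
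\end{clm}

\begin{proof}
Let $h=\lceil t/2\rceil$, $s=\{1,\dots,h\}$, and $s'=\{1,\dots,h-1,h+1\}$. Since $t\geq 4$, we have $2\leq h\leq t-2$, so the two splits cross. Let $M$ consist of the sets with more than $t/2$ elements and of the sets with exactly $t/2$ elements that contain $1$. Then $M$ is a room, and $s$ and $s'$ are members of $M$ of minimum size.

Let $\F_0=M\setminus\{s,s'\}$. Every set in $\F_0$ meets $s$ and $s'$. It is contained in neither of them, so it also meets $\co{s}$ and $\co{s'}$. Hence $\F_0\cup\{a,b\}$ is intersecting, and it contains one set of each complementary pair.\qed
\end{proof}

We call the four rooms of Claim~\ref{cl:square} the \emph{corner rooms}. Assign the other $\lambda-4$ rooms bijectively to the fillers, and let $M_u$ be the room of a filler $u$. For a vertex $p$ of $F$, let $M_p=\F_0$. List the pairs of complementary subsets of $[t]$ as $\pi_1,\dots,\pi_m$, with $\{s,\co{s}\}$ and $\{s',\co{s'}\}$ in the last two positions.

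For each $i\in[t]$ we give every vertex $v$ a \emph{key}. If $M_v$ contains a set of $\pi_\ell$, then the $\ell$-th entry of the key is $1$ when this set contains $i$, and $0$ otherwise. This defines $m$ entries for a filler and $m-2$ entries for a vertex $p$ of $F$. The key of $p$ has one more entry, taken from the drawing of Claim~\ref{cl:glue}:
\[
x(p)\ \text{if } i\in s\cap s',\quad -x(p)\ \text{if } i\in \co{s}\cap\co{s'},\quad
y(p)\ \text{if } i\in s\setminus s',\quad -y(p)\ \text{if } i\in s'\setminus s.
\]
Let $L_i$ order the vertices lexicographically by their keys. These orders have two properties.
\begin{itemize}
\item Let $u$ and $v$ be distinct vertices, at least one of which is a filler. Then $M_u$ and $M_v$ contain opposite sets of some pair $\pi_\ell$; if one of the vertices is in $F$, this holds because a filler does not have a corner room. For the first such $\ell$ and for every $i$, the two keys first differ in entry $\ell$. Hence $A(u,v)$ is the set of $\pi_\ell$ that belongs to $M_u$.
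\item Let $p$ and $q$ be distinct vertices of $F$. Then $A(p,q)$ is $s$, $\co{s}$, $s'$, or $\co{s'}$ if $p$ is north-east, south-west, south-east, or north-west of $q$, respectively.
\end{itemize}
In particular, (R1) holds. For (R2), consider an edge $uv$ and a third vertex $w$. If $w$ is a filler, then $A(w,u)$ and $A(w,v)$ both belong to $M_w$. If $w$ is in $F$ and $u$ or $v$ is a filler, then both sets belong to a common corner room. If all three vertices are in $F$, then the two sets are disjoint only if they are complementary. This would place $w$ in the rectangle spanned by $u$ and $v$, which is impossible. Thus $L_1,\dots,L_t$ is a $t$-representation of $G$.

\medskip
($\Longleftarrow$) Fix a $t$-representation of $G$. We look for an anchor $z$ such that the cone over $H_z$ uses only two splits, and these splits cross. We first collect three tools.

For a clique $Q$ and a vertex $w$, which may or may not be in $Q$, let $\W(w,Q)$ be the set of rooms that contain $A(w,u)$ for all $u\in Q\setminus\{w\}$.

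\begin{property}\label{pr:rooms}
Let $Q$ be a clique and let $w$ be a vertex.
\begin{enumerate}
\item[(a)] The set $\W(w,Q)$ is not empty.
\item[(b)] If $u$ and $v$ are distinct vertices of $Q$, then $\W(u,Q)\cap\W(v,Q)=\emptyset$.
\item[(c)] If $Q'\supseteq Q$ is a clique, then $\W(w,Q')\subseteq\W(w,Q)$.
\end{enumerate}
\end{property}

Indeed, (a) holds since the sets $A(w,u)$ form an intersecting family, by (R1) and (R2). Item (b) holds since no room contains both $A(u,v)$ and $A(v,u)$. Item (c) is immediate.

\begin{clm}\label{cl:outerplanar}
Suppose that the pairs of vertices in a set $X$ have at most two distinct splits, and that these do not cross. Then $G[X]$ is outerplanar.
\end{clm}

\begin{proof}
Assume $|X|\geq 2$. Since the splits do not cross, they have sides $a\subseteq b$, with $a=b$ if there is only one split. Each of the sets $a,\co a,b,\co b$ contains one of $a$ and $\co b$ and is disjoint from the other. It also contains $b\setminus a$ or is disjoint from it. Hence, on $X$, the orders with index in $a$ all coincide with one order $\prec$, those with index in $\co b$ coincide with the reverse of $\prec$, and those with index in $b\setminus a$ coincide with each other.

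Suppose that $uv$ and $u'v'$ are edges with $u\prec u'\prec v\prec v'$. By (R2), the vertex $u'$ is above both $u$ and $v$ in some order, whose index must be in $b\setminus a$. Likewise, $v$ is above both $u'$ and $v'$ in an order with index in $b\setminus a$. These two orders disagree on $u'$ and $v$, a contradiction. So $\prec$ gives a one-page book embedding of $G[X]$.\qed
\end{proof}

Let $\W$ be the set of all the rooms that contain a given intersecting family $\F$. A split is \emph{free for $\W$} if each of its sides belongs to some room in $\W$.

\begin{clm}\label{cl:count}
If $k$ splits are free for $\W$, then $|\W|\geq k+1$. If two free splits cross, then $|\W|\geq 4$; if in addition there is a third free split, then $|\W|\geq 5$.
\end{clm}

\begin{proof}
A side of a free split meets every member of $\F$. So any collection of pairwise meeting sides of free splits extends to a room in $\W$. Collections that contain opposite sides of a split extend to different rooms.

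Let $a_1,\dots,a_k$ be the sides of the $k$ splits that do not contain the index $t$. Let $\mathcal{C}_0=\{\co{a_1},\dots,\co{a_k}\}$ and, for $j=1,\dots,k$, let
\[
\mathcal{C}_j=\{a_\ell : a_j\subseteq a_\ell\}\cup\{\co{a_\ell} : a_j\not\subseteq a_\ell\}.
\]
In each of these collections any two sets share the index $t$ or an element of $a_j$. The $k+1$ collections are distinct and each contains one side of each of the $k$ splits. Hence $|\W|\geq k+1$.

If two free splits cross, then the four ways to choose a side of each give four rooms. Let $\{c,\co c\}$ be a third free split. Every other split has a side that meets both $c$ and $\co c$. Choose such sides $a$ and $b$ of the two crossing splits. Then both $\{a,b,c\}$ and $\{a,b,\co c\}$ extend to rooms in $\W$, which gives a fifth room.\qed
\end{proof}

We now select the anchor. This is where the chromatic number of $Y$ is used.

\begin{clm}\label{cl:anchor}
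There is an anchor $z$ for which $\W(z,K)$ has two crossing free splits or at least three free splits.
\end{clm}

\begin{proof}
Group the anchors $z$ by the vector $(A(z,u))_{u\in K}$. There are at most $2^{t\lambda}$ groups. Outerplanar graphs are $3$-colorable, so some group $Z$ induces a subgraph of $Y$ that is not outerplanar. The set $\W(z,K)$ is the same for all $z\in Z$.

Let $z,z'\in Z$ be distinct. Since $K\cup\{z'\}$ is a clique, there is a room in $\W(z,K\cup\{z'\})$. This room contains $A(z,z')$ and belongs to $\W(z,K)$. By symmetry, the split of $z$ and $z'$ is free for $\W(z,K)$. The statement now follows from Claim~\ref{cl:outerplanar}.\qed
\end{proof}

Fix such an anchor $z$. Let $\W=\W(z,K)$ and $Q=K\cup\{z\}$, so that $\W=\W(z,Q)$. From now on, ``free'' means free for $\W$. The next lemma shows that the fillers leave $H_z$ no room outside $\W$.

\begin{lemma}\label{le:pinned}
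We have $|\W|=4$, and the split of any two vertices in $V(H_z)\cup\{z\}$ is free.
\end{lemma}

\begin{proof}
Claims~\ref{cl:count} and~\ref{cl:anchor} give $|\W|\geq 4$. By Property~\ref{pr:rooms}, the $\lambda-4$ sets $\W(u,Q)$ with $u\in K$ are non-empty, pairwise disjoint, and disjoint from $\W$. There are only $\lambda$ rooms. Hence $|\W|=4$, each set $\W(u,Q)$ consists of a single room, and every room outside $\W$ arises in this way.

Let $p$ be a vertex of $H_z$, so that $Q'=Q\cup\{p\}$ is a clique. For $u\in K$, the set $\W(u,Q')$ is a non-empty subset of the singleton $\W(u,Q)$, hence equal to it. By Property~\ref{pr:rooms}(b), the set $\W(p,Q)=\W(p,Q')$ is disjoint from all these singletons. Thus $\W(p,Q)\subseteq\W$. The same inclusion holds for $p=z$.

Now let $p$ and $q$ be distinct vertices in $V(H_z)\cup\{z\}$. Since $Q\cup\{q\}$ is a clique, there is a room in $\W(p,Q\cup\{q\})\subseteq\W(p,Q)\subseteq\W$, and this room contains $A(p,q)$. By symmetry, some room in $\W$ contains $A(q,p)$.\qed
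\end{proof}

\begin{lemma}\label{le:crossing}
There are exactly two free splits, and they cross.
\end{lemma}

\begin{proof}
Since $|\W|=4$, by Claim~\ref{cl:count} it suffices to show that some two free splits cross. Suppose not. By Claims~\ref{cl:count} and~\ref{cl:anchor}, there are then exactly three free splits. We can choose sides $s_1,s_2,s_3$ of them so that one of the following holds.
\begin{itemize}
\item Case~1: the sets $s_1,s_2,s_3$ are pairwise disjoint.
\item Case~2: $s_1\subset s_2\subset s_3$.
\end{itemize}
To see this, start with the sides that do not contain the index $t$. Any two of them are disjoint or nested. If neither case holds, then either two disjoint sides lie in the third, or two nested sides are disjoint from the third. Complementing the third side gives Case~1 or Case~2, respectively.

The \emph{tips} are $s_1,s_2,s_3$ in Case~1, and $s_1,\co{s_3}$ in Case~2. For every tip $T$, each of the six sides either contains $T$ or is disjoint from $T$. By Lemma~\ref{le:pinned}, all the sets $A(\cdot,\cdot)$ considered below are among these six sides. For distinct vertices $p$ and $q$ of $H_z$, condition (R2) for the edge $qz$ gives
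\begin{equation}\label{eq:meet}
A(p,q)\cap A(p,z)\neq\emptyset.
\end{equation}

A vertex $p$ of $H_z$ is \emph{exceptional} if $A(p,z)$ is a tip. Suppose that $A(p,z)=A(q,z)=T$ for a tip $T$ and for $p\neq q$. By~(\ref{eq:meet}), both $A(p,q)$ and its complement $A(q,p)$ meet $T$, so both contain $T$, which is impossible. Hence at most three vertices are exceptional, and $H_z$ contains a copy $C$ of $K_{2,3}$ with no exceptional vertex.

For a vertex $p$ of $C$, the set $A(z,p)$ is not the complement of a tip. So it belongs to one of the classes $\{s_1\}$, $\{s_2\}$, $\{s_3\}$ in Case~1, and to one of the classes $\{s_1,s_2\}$, $\{\co{s_2},\co{s_3}\}$ in Case~2. Sets from different classes are disjoint, while (R2) requires $A(z,p)\cap A(z,q)\neq\emptyset$ for every edge $pq$ of $C$. As $C$ is connected, all its vertices use the same class. Therefore, some tip $T$ satisfies $T\subseteq A(z,p)$ for all the vertices $p$ of $C$.

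This tip is disjoint from $A(p,z)$, so~(\ref{eq:meet}) gives $A(p,q)\neq T$ for all distinct vertices $p$ and $q$ of $C$. Thus the pairs of vertices of $C$ use only the two free splits other than $\{T,\co T\}$. By Claim~\ref{cl:outerplanar} the graph $C$ is outerplanar, but $K_{2,3}$ is not.\qed
\end{proof}

It remains to read off a drawing. Let $\{a,\co a\}$ and $\{b,\co b\}$ be the two free splits, and choose $i\in a\cap b$ and $j\in a\setminus b$. By Lemmata~\ref{le:pinned} and~\ref{le:crossing}, for distinct $p,q\in V(H_z)\cup\{z\}$ the set $A(p,q)$ is one of $a,\co a,b,\co b$. Hence, on $V(H_z)\cup\{z\}$, an order with index in $a\cap b$, in $\co a\cap\co b$, in $a\setminus b$, or in $b\setminus a$ coincides with $L_i$, the reverse of $L_i$, $L_j$, or the reverse of $L_j$, respectively.

Place each of these vertices at the point given by its ranks in $L_i$ and $L_j$. Let $uv$ be an edge of the cone and let $w$ be a third vertex of it. By (R2), in one of the two coordinates $w$ is greater than both $u$ and $v$ or smaller than both. So $w$ is outside the rectangle spanned by $u$ and $v$, and we have a rectangle drawing of the cone over $H_z$. The theorem follows.\qed
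\end{proof}

\section{Rectangle Drawings of Cones}\label{se:rectangles}

We now prove the result used at the start of the reduction.

\begin{theorem}\label{th:cone}
{\sc Cone Drawability} is \NP-complete, even for planar bipartite graphs that contain four vertex-disjoint copies of $K_{2,3}$.
\end{theorem}

\begin{proof}
The problem is in \NP{}, since coordinates can be replaced by ranks.

For the hardness we reduce from {\sc $2$-Level Quasi-Planarity}, which was shown to be \NP-complete by Angelini, Da Lozzo, Di Battista, Frati, and Patrignani~\cite{quasi}. The input is a bipartite graph $B=(U,V,E)$. Given linear orders $\prec$ on $U$ and on $V$, two edges $uv$ and $u'v'$ with $u\prec u'$ in $U$ \emph{cross} if $v'\prec v$. The question is whether there are orders in which no three edges pairwise cross.

The relation ``$u\prec u'$ and $v'\prec v$'' is a strict partial order on $E$. It has no chain of three edges if and only if $E$ is the union of two antichains. So the problem equivalently asks for a \emph{two-sided layout}: orders on $U$ and $V$, together with an assignment of each edge to side $1$ or side $2$, such that edges on the same side do not cross. Layouts of different components can be concatenated, so $B$ has a two-sided layout if and only if each of its components has one. In particular, we may add four isolated edges to $B$.

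Let $H$ be obtained from $B$ by replacing each edge $uv$ with five \emph{middle vertices}, each adjacent to $u$ and $v$. The vertices of $B$ are the \emph{original vertices}. The graph $H$ is bipartite and contains four vertex-disjoint copies of $K_{2,3}$. We prove that $B$ has a two-sided layout if and only if the cone over $H$ has a rectangle drawing. Planarity is dealt with at the end.

We always put the apex $z$ at the origin. A set of points in an open quadrant is a \emph{staircase} if $|x|$ decreases as $|y|$ increases. The rectangles spanned by the edges at $z$ are all empty if and only if the vertices in each quadrant form a staircase.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!15] (-1.5,1) rectangle (2,1.5);
\fill[black!15] (-1.5,-2) rectangle (-1,1.5);
\draw[dashed] (1,-1.5) rectangle (1.5,2);
\draw[dashed] (-2,-1.5) rectangle (1.5,-1);
\draw[black!50] (-2.7,0) -- (2.7,0);
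\draw[black!50] (0,-2.5) -- (0,2.5);
\fill (0,0) circle (2pt) node[above right] {$z$};
\fill (2,1) circle (2pt) node[right] {$u_1$};
\fill (1,2) circle (2pt) node[above] {$u_2$};
\fill (-2,-1) circle (2pt) node[left] {$v_1$};
\fill (-1,-2) circle (2pt) node[below] {$v_2$};
\draw[fill=white] (-1.5,1.5) circle (2pt) node[above left] {side 1};
\draw[fill=white] (1.5,-1.5) circle (2pt) node[below right] {side 2};
\end{tikzpicture}
\caption{The crossing edges $u_1v_2$ (gray rectangles) and $u_2v_1$ (dashed rectangles) use different sides. One middle vertex per edge is shown.}
\label{fi:quadrants}
\end{figure}

\medskip
($\Longrightarrow$) Take a two-sided layout with orders $u_1,u_2,\dots$ on $U$ and $v_1,v_2,\dots$ on $V$; see Fig.~\ref{fi:quadrants}. Let $n=\max\{|U|,|V|\}+1$ and let $N$ be the number of middle vertices. Sort the edges $u_iv_j$ of each side lexicographically by $(i,j)$. Since they do not cross, both $i$ and $j$ are non-decreasing along this list. List the middle vertices of each side accordingly, and give the $k$-th one the offset $\delta=k/(N+1)$. We place:
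\begin{itemize}
\item $u_i$ at $(n-i,\ i)$;
\item $v_j$ at $(-(n-j),\ -j)$;
\item a middle vertex of an edge $u_iv_j$ on side $1$ at $(-(n-j+1-\delta),\ i+\delta)$; and
\item a middle vertex of an edge $u_iv_j$ on side $2$ at $(n-i+1-\delta,\ -(j+\delta))$.
\end{itemize}
These four groups occupy the four quadrants. Along each list $|y|$ increases and $|x|$ decreases, so each group is a staircase. No two vertices share a coordinate.

Consider an edge $pw$ of $H$, with $p$ original and $w$ a middle vertex. Their quadrants share a half-axis. Measured along this half-axis, the coordinate of $p$ is a positive integer $r$, and that of $w$ lies strictly between $r$ and $r+1$. So the rectangle spanned by $p$ and $w$ avoids $z$ and the other two quadrants, and it contains no other original vertex. Another middle vertex in it would be closer than $w$ to both axes, contradicting the staircase property. Hence we have a rectangle drawing.

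\medskip
($\Longleftarrow$) Take a rectangle drawing of the cone over $H$. The vertices in each quadrant form a staircase, which we order by increasing $|y|$; denote this order by~$\prec$.

\begin{clm}\label{cl:tracks}
The edges of $H$ satisfy the following conditions.
\begin{enumerate}
\item[(a)] No edge joins opposite quadrants.
\item[(b)] Each vertex has at most two neighbors in its own quadrant.
\item[(c)] If $p\prec p'$ lie in one quadrant and $q\prec q'$ lie in a neighboring quadrant, then $pq'$ and $p'q$ are not both edges.
\end{enumerate}
\end{clm}

\begin{proof}
An edge between opposite quadrants would have $z$ in its rectangle. An edge inside a quadrant has in its rectangle every vertex of the staircase between its end-vertices, so it joins consecutive vertices. This proves (a) and (b).

For (c), suppose first that the $y$-axis separates the two quadrants. By symmetry, assume $|y(p')|<|y(q')|$. Then $y(p')$ lies between $y(p)$ and $y(q')$. Also, $x(p')$ lies between $x(p)$ and $0$, and hence between $x(p)$ and $x(q')$. So $p'$ is in the rectangle spanned by $p$ and $q'$. If the $x$-axis separates the quadrants, exchange the two coordinates. This reverses both orders and leaves the statement unchanged.\qed
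\end{proof}

\begin{clm}\label{cl:opposite}
The end-vertices of every edge $uv$ of $B$ lie in opposite quadrants, and its middle vertices lie in the other two quadrants.
\end{clm}

\begin{proof}
We apply Claim~\ref{cl:tracks} to the five middle vertices of $uv$. Suppose that $u$ and $v$ share a quadrant. Then this quadrant holds at most two middle vertices by (b), each neighboring quadrant holds at most one by (c), and the opposite quadrant holds none by (a). Suppose that $u$ and $v$ lie in neighboring quadrants. By (a), the middle vertices lie in these two quadrants, and by (b) each of them holds at most two. In both cases there are at most four middle vertices, a contradiction. So $u$ and $v$ lie in opposite quadrants, and the second assertion follows from (a).\qed
\end{proof}

Consider a component of $B$ with at least one edge. By Claim~\ref{cl:opposite}, its vertices from $U$ lie in one quadrant and its vertices from $V$ lie in the opposite one. Order them by $\prec$. For each edge choose one middle vertex, and assign the edge to side $1$ or $2$ according to which of the other two quadrants contains that vertex.

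Suppose that $uv$ and $u'v'$ are on the same side, with $u\prec u'$ and $v'\prec v$. Let $w$ and $w'$ be their chosen middle vertices. By Claim~\ref{cl:tracks}(c), the edges $uw$ and $u'w'$ force $w\prec w'$, while the edges $vw$ and $v'w'$ force $w'\prec w$. This contradiction shows that the component has a two-sided layout. Hence so does $B$.

\medskip
Finally, a graph with a two-sided layout is planar: list $U$ in order and then $V$ in reverse order along a line, and draw the edges of the two sides as semicircles in the two half-planes. So if $B$ is not planar, the reduction may output a fixed negative instance. We take the graph obtained by applying the same edge replacement to a triangle together with four isolated edges. It has the required form. It is negative because the proof of Claim~\ref{cl:opposite} applies to it, and three vertices cannot lie in pairwise opposite quadrants. If $B$ is planar, then so is $H$.\qed
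\end{proof}

\section{Conclusions and Open Problems}\label{se:conclusions}

We have shown that testing whether a graph has dimension at most $t$ is \NP-complete for every fixed $t\geq 4$. Together with Schnyder's theorem, this determines the complexity of {\sc $t$-Dimension} for all $t$. In the language of posets, for $t\geq 4$ the hardness at height two persists when every maximal element covers at most two elements.

Several questions remain. First, Theorem~\ref{th:main} only separates dimension $t$ from dimension $t+1$. Is it \NP-hard, for every constant $c$, to distinguish graphs of dimension at most $4$ from graphs of dimension greater than $c$? Second, fillers and anchors have unbounded degree, and we do not know whether {\sc $t$-Dimension} is hard for graphs of bounded degree. Third, our constant $c_t$ is very large. What is the smallest $c$ such that {\sc $4$-Dimension} is \NP-complete for graphs that become planar after the removal of $c$ vertices?

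\end{document}
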